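\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd,booktabs}
\numberwithin{equation}{section}
\DeclareMathOperator{\LFP}{\mathsf{LFP}}
\DeclareMathOperator{\GFP}{\mathsf{GFP}}
\DeclareMathOperator{\val}{\mathsf{val}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\sge}{\sqsupseteq}

\begin{document}

\title{Computing Nested Fixpoints with a Nearly Quadratic Number of Evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Nested Fixpoints with a Nearly Quadratic Number of Evaluations}
\institute{}
\maketitle

\begin{abstract}
Hausmann and Schr\"oder have shown that a $d$-fold nested fixpoint of a monotone function on a finite lattice with a basis of size~$n$ can be computed with quasipolynomially many evaluations of the function. Recent algorithms for contraction maps can be used to lower this number to roughly $n^2d$. We show that $\bigO(h^2\log(nd))$ evaluations suffice, where $h\le n$ is the height of the lattice. On powerset lattices, this meets Parys's lower bound $\Omega(n^2/\log n)$, which concerns just two fixpoint operators, up to logarithmic factors. We also remove the dependence on the basis: $\bigO(h^3+h^2\log d)$ evaluations suffice on every lattice of height~$h$, finite or not. Both bounds extend to systems of fixpoint equations. For instance, $k$ Boolean equations of any alternation depth can be solved with $\bigO(k^2\log k)$ evaluations of single equations, and we show that $\Omega(k^2)$ are necessary, as is the logarithmic dependence on~$d$. Our algorithms save evaluations rather than time: choosing the next evaluation involves an exhaustive search.
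\end{abstract}

\section{Introduction}

Nested least and greatest fixpoints give meaning to the formulae of the modal $\mu$-calculus and its relatives, and they describe the winning regions of parity games. When the function under the fixpoint operators is arbitrary, a basic measure of cost is the number of times that this function has to be evaluated. Hausmann and Schr\"oder~\cite{HS21} have carried the quasipolynomial bound for parity games~\cite{CaludeEA17} over to this setting. Using universal graphs, they solve any system of monotone equations
\begin{equation*}
X_i=_{\eta_i}f_i(X_0,\dots,X_k)\qquad(0\le i\le k,\quad\eta_i\in\{\LFP,\GFP\})
\end{equation*}
over a finite lattice with a number of evaluations that is quasipolynomial in the alternation depth and in the size~$n$ of a basis of the lattice. For a single function on $\{0,1\}^n$ under $d$ nested operators, Arnold, Niwi\'nski and Parys~\cite{ANP21} reach $n^{\log(d/\log n)+\bigO(1)}$ evaluations, and prove a quasipolynomial lower bound for a class of algorithms based on universal trees. For unrestricted algorithms, the best lower bound that we know of is Parys's $\Omega(n^2/\log n)$~\cite{Parys13}.

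Progress on contraction maps in the $\ell_\infty$-norm has since changed the picture. Chen, Li and Yannakakis~\cite{CLY25} find approximate fixpoints of such maps with polynomially many queries, and an algorithm of OpenAI~\cite{OpenAI26,Fearnley26} does so in polynomial time. A routine reduction, which we spell out in Section~\ref{sec:time}, makes both results available for nested fixpoints over finite lattices. It yields polynomial run time and, via~\cite{CLY25}, a bound of $\bigO(n^2d\log^2(nd))$ evaluations. We regard the latter as the state of the art.

Our contribution is to determine the number of evaluations up to logarithmic factors, and to bound it in terms of the \emph{height}~$h$ of the lattice. We prove that a $d$-fold nested fixpoint can be computed with
\begin{equation*}
\bigO(h^2\log(nd))\qquad\text{and with}\qquad\bigO(h^3+h^2\log d)
\end{equation*}
evaluations; the second bound holds also for infinite lattices. One always has $h\le n$, and $n$ can be exponential in~$h$ or unbounded. Table~\ref{tab:bounds} compares the results. For $d=2$, plain iteration already takes only $\bigO(h^2)$ evaluations, so the first bound says that all further alternations together cost at most a logarithmic factor. Over product lattices, our bounds remain valid if each evaluation reveals just one component of the function value. They therefore apply to equation systems, where the first bound becomes $\bigO(h^2k^2\log(nk))$ evaluations of single equations.

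\begin{table}[t]
\centering
\caption{Number of evaluations for $d$ nested fixpoint operators, over a lattice of height~$h$ with a basis of size~$n$.}\label{tab:bounds}
\begin{tabular}{l@{\quad}l@{\quad}l}
\toprule
Source & Evaluations & Lattices\\
\midrule
\cite{HS21} & quasipolynomial in $n$, $d$ & finite\\
\cite{ANP21} & $n^{\log(d/\log n)+\bigO(1)}$ & $\{0,1\}^n$\\
\cite{CLY25} with Section~\ref{sec:time} & $\bigO(n^2d\log^2(nd))$ & finite\\
Theorem~\ref{thm:main} & $\bigO(h^2\log(nd))$ & finite\\
Theorem~\ref{thm:height} & $\bigO(h^3+h^2\log d)$ & finite height\\
\midrule
\cite{Parys13} & $\Omega(n^2/\log n)$ for $d=2$ & $\{0,1\}^n$\\
Proposition~\ref{prop:depth} & $\Omega(h\log d)$ & chains\\
\bottomrule
\end{tabular}
\end{table}

The method is as follows. A lower bound on a nested fixpoint can always be certified by a chain of length~$h$ whose elements sit at the leaves of an ordered tree, and the same goes for upper bounds. Instead of embedding all these trees into one universal tree, we keep all possible certificates as separate candidates. Call a lower and an upper candidate a \emph{dispute} if the bounds that they claim are incompatible. Our key lemma says that for every weighted set of disputes there is one evaluation that refutes at least a $1/(2h)$ fraction of them, whatever its outcome. Since there are only $(nd)^{\bigO(h)}$ candidates, the first bound follows. For the second bound we keep one lower and one upper candidate per tree. When a candidate is refuted, we repair it and halve its weight.

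As applications, we obtain a nearly quadratic bound on the number of one-step checks in model checking for the coalgebraic $\mu$-calculus, and polynomial bounds for lattices of subspaces, to which methods that enumerate a basis do not usefully apply. We stress that our algorithms do not improve on known \emph{time} bounds. The first runs in polynomial space and exponential time, and we do not know whether its number of evaluations can be achieved in polynomial time.

\paragraph{Related Work}
Refined fixpoint iteration takes about $n^{d/2}$ evaluations~\cite{LongEA94,Seidl96}. Besides~\cite{HS21,ANP21}, a quasipolynomial algorithm for finite lattices is given by Jurdzi\'nski, Morvan and Thejaswini~\cite{JMT22}. These algorithms rest on universal trees, which cannot have less than quasipolynomial size~\cite{CzerwinskiEA19}. Our certificates are a variant of progress measures~\cite{Jurdzinski00}, which have been developed for lattices by Hasuo et al.~\cite{HasuoEA16} and Baldan et al.~\cite{BaldanEA19}; the use of trees with few leaves goes back to Jurdzi\'nski and Lazi\'c~\cite{JL17} and is also central to~\cite{ANP21}. We include proofs because we need a particular form of these certificates.

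The counting arguments adapt ideas from learning theory. Bounds of the form `certificate size times logarithm of the number of hypotheses' are due to Moshkov~\cite{Moshkov83}, Heged\H{u}s~\cite{Hegedus95} and Hellerstein et al.~\cite{HellersteinEA96}. Counting pairs of incompatible hypotheses appears in work of Golovin, Krause and Ray~\cite{GolovinEA10}, and halving the weights of erring predictors is the weighted majority method of Littlestone and Warmuth~\cite{LW94}. For contraction maps, Chen, Li and Yannakakis~\cite{CLY25} also shrink a set of candidates, using balanced points in a cube. OpenAI's algorithm, which followed a quasipolynomial one by Soleymani and Farina~\cite{SF26}, uses weighted experts within a recursion. The bounds reported for it and its refinements are polynomials of high degree~\cite{Comin26}. These geometric methods need one real coordinate per basis element, whereas we work in the lattice itself.

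\section{Notation and Preliminaries}

We put $[k]=\{0,\dots,k\}$. Tuples and functions are ordered pointwise, and $\pi_s$ denotes the projection from a product to its $s$-th factor.

\paragraph{Lattices}
The \emph{height} of a lattice $(L,\sle)$ is the largest~$h$ for which there is a strictly increasing sequence $u_0\sqsubset\dots\sqsubset u_h$ in~$L$. All our lattices have finite height. They are therefore complete, with joins~$\bigsqcup$, meets~$\bigsqcap$, least element~$\bot$ and greatest element~$\top$. The height of a product is the sum of the heights of its factors.

A \emph{basis} is a set $B_L\subseteq L$ such that every element is the join of the members of~$B_L$ below it. An element $u'$ \emph{covers} $u$ if $u\sqsubset u'$ and nothing lies strictly in between. For finite~$L$, we write $\Delta$ for the largest number of elements that cover a single element. Whenever $u\sqsubset u'$, some basis element is below~$u'$ but not below~$u$, and if $u'$ covers~$u$, then $u'$ is the join of~$u$ and that basis element. Hence $h\le|B_L|$ and $\Delta\le|B_L|$.

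\paragraph{Fixpoints}
A monotone map $\phi\colon L\to L$ has the least fixpoint $\LFP\phi=\phi^h(\bot)$ and the greatest fixpoint $\GFP\phi=\phi^h(\top)$. Both depend monotonically on~$\phi$, and $u\sle\phi(u)$ implies $u\sle\GFP\phi$. For monotone $\phi\colon L'\to L$ and $\psi\colon L\to L'$ and $\eta\in\{\LFP,\GFP\}$, we have the standard \emph{rolling rule} (see e.g.~\cite{AN01})
\begin{equation}\label{eq:rolling}
\eta(\phi\circ\psi)=\phi(\eta(\psi\circ\phi)).
\end{equation}

\section{Systems of Fixpoint Equations}

We work with nested fixpoints over product lattices, and obtain equation systems as a special case. Fix $d\ge1$, operators $\eta_1,\dots,\eta_d\in\{\LFP,\GFP\}$, and a lattice $L=L_1\times\dots\times L_r$ of height $h\ge1$, where $r=1$ is allowed.

\begin{definition}[Nested fixpoint, query]\upshape
For monotone $f\colon L^d\to L$, put $f^{(0)}=f$ and
\begin{equation*}
f^{(i)}(x_{i+1},\dots,x_d)=\eta_i\big(x\mapsto f^{(i-1)}(x,x_{i+1},\dots,x_d)\big)\qquad(1\le i\le d).
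\end{equation*}
The \emph{nested fixpoint} of~$f$ is $\val(f)=f^{(d)}\in L$. A \emph{query} is a pair $(\bx,s)$ with $\bx\in L^d$ and $1\le s\le r$. Its \emph{answer} is $\pi_s(f(\bx))\in L_s$.
\end{definition}

\noindent All $f^{(i)}$ are monotone, and $f\sle g$ implies $\val(f)\sle\val(g)$. Algorithms are deterministic. They know $L$ and the~$\eta_i$, and they access~$f$ only by queries. For $r=1$, a query is an ordinary evaluation of~$f$. For $L=\{0,1\}^r$, it reveals a single bit.

\begin{definition}[Equation system~\cite{BaldanEA19,HS21}]\upshape
A \emph{system of equations} over a lattice~$L'$ consists of equations $X_i=_{\theta_i}f_i(X_0,\dots,X_k)$ for $i\in[k]$, with monotone $f_i\colon(L')^{k+1}\to L'$ and $\theta_i\in\{\LFP,\GFP\}$. Let $S_{-1}$ be the empty tuple. For $j\in[k]$ and $Y=(X_{j+1},\dots,X_k)$, put
\begin{equation*}
S_j(Y)=(S_{j-1}(u,Y),u)\quad\text{where}\quad u=\theta_j\big(X\mapsto f_j(S_{j-1}(X,Y),X,Y)\big).
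\end{equation*}
The \emph{solution} of the system is $S_k\in(L')^{k+1}$.
\end{definition}

\noindent By induction on~$j$, the map $S_j$ is monotone, and $(S_j(Y),Y)$ satisfies equations $0,\dots,j$. The following translation is well known.

\begin{lemma}\label{lem:systems}
The solution of a system of $k+1$ equations over~$L'$ is a nested fixpoint over $L=(L')^{k+1}$ with $d=r=k+1$, such that each query is answered by one evaluation of one~$f_i$.
\end{lemma}
\begin{proof}
Number arguments and factors from~$0$, use the operators $\theta_0,\dots,\theta_k$, and put $\vec f=(f_0,\dots,f_k)$ and $g(x_0,\dots,x_k)=\vec f(\pi_0(x_0),\dots,\pi_k(x_k))$. We claim that binding $x_0,\dots,x_j$ in~$g$ gives $\vec f(S_j(Y),Y)$, where $Y=(\pi_{j+1}(x_{j+1}),\dots,\pi_k(x_k))$. This is trivial for $j=-1$. In the inductive step, $\theta_j$ is applied to $\phi\circ\pi_j$, where $\phi(X)=\vec f(S_{j-1}(X,Y),X,Y)$. By~\eqref{eq:rolling}, the result is $\phi(\theta_j(\pi_j\circ\phi))=\vec f(S_j(Y),Y)$. For $j=k$ we obtain $\val(g)=\vec f(S_k)=S_k$.\qed
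\end{proof}

\section{Chain Witnesses}

We next describe certificates for bounds on $\val(f)$. What matters later is that they are short, and that the points at which they inspect~$f$ form a chain.

\begin{definition}[Shapes, candidates, witnesses]\upshape
A \emph{shape} of \emph{length} $m\ge1$ is a sequence $\ell=(\ell_0,\dots,\ell_m)$ of \emph{levels} in~$[d]$ with $\ell_0=\ell_m=d$. For $1\le j\le m$ and $1\le i\le d$, put
\begin{equation*}
\alpha_\ell(j,i)=\begin{cases}
\max\{p<j\mid\ell_p\ge i\}&\text{if }\eta_i=\LFP,\\
\min\{p\ge j\mid\ell_p\ge i\}&\text{if }\eta_i=\GFP,
\end{cases}
\end{equation*}
and define $\beta_\ell(j,i)$ in the same way with the two cases exchanged.

A \emph{lower candidate} $(\ell,c)$ consists of a shape and a sequence $\bot=c_0\sle\dots\sle c_m$ in~$L$. Its \emph{claim} is~$c_m$, and its \emph{arguments} are $\ba_j=(c_{\alpha_\ell(j,1)},\dots,c_{\alpha_\ell(j,d)})$. It is a \emph{lower witness} for~$f$ if $c_j\sle f(\ba_j)$ for all $1\le j\le m$.

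An \emph{upper candidate} $(\ell,e)$ consists of a shape and a sequence $\top=e_0\sge\dots\sge e_m$. Its claim is~$e_m$, and its arguments are $\bb_j=(e_{\beta_\ell(j,1)},\dots,e_{\beta_\ell(j,d)})$. It is an \emph{upper witness} for~$f$ if $f(\bb_j)\sle e_j$ for all $1\le j\le m$.
\end{definition}

\noindent One may picture $1,\dots,m$ as the leaves of an ordered tree in which leaves $j$ and $j+1$ part at level~$\ell_j$. For $d=1$, the definition covers the usual certificates $c_j\sle f(c_{j-1})$ for least fixpoints and $c_m\sle f(c_m)$ for greatest fixpoints. Since $\alpha_\ell$ and $\beta_\ell$ are monotone in~$j$, we have
\begin{equation}\label{eq:chain}
\ba_1\sle\dots\sle\ba_m\qquad\text{and}\qquad\bb_1\sge\dots\sge\bb_m.
\end{equation}
Reversing the order of~$L$ and exchanging $\LFP$ with $\GFP$ preserves $\val(f)$ and exchanges the lower and upper notions. We therefore prove only one half of each of the following statements.

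\begin{lemma}[Soundness]\label{lem:sound}
The claim of a lower witness for~$f$ is below $\val(f)$, and the claim of an upper witness is above $\val(f)$.
\end{lemma}
\begin{proof}
Let $(\ell,c)$ be a lower witness, and let $\bz^i_j$ consist of the last $d-i$ entries of~$\ba_j$. We show by induction on $i\in[d]$ that $c_j\sle f^{(i)}(\bz_j^i)$ for all $1\le j\le m$. The case $i=0$ holds by assumption, and the case $i=d$ gives the lemma.

Let $i\ge1$ and $\phi_j(x)=f^{(i-1)}(x,\bz^i_j)$. The inductive hypothesis says that $c_j\sle\phi_j(c_p)$ for $p=\alpha_\ell(j,i)$, and we have to show $c_j\sle\eta_i\phi_j$. By~\eqref{eq:chain}, $\phi_1\sle\dots\sle\phi_m$.

If $\eta_i=\LFP$, then $p<j$, and we use an inner induction on~$j$. Either $p=0$ and $c_p=\bot$, or $c_p\sle\LFP\phi_p\sle\LFP\phi_j$. In both cases, $c_j\sle\phi_j(\LFP\phi_j)=\LFP\phi_j$.

If $\eta_i=\GFP$, then $p\ge j$, and $\ell_q<i$ for $j\le q<p$. Hence $\alpha_\ell(p,i')=\alpha_\ell(j,i')$ for all $i'\ge i$. So $\phi_p=\phi_j$, and the inductive hypothesis at~$p$ reads $c_p\sle\phi_j(c_p)$. Thus $c_j\sle c_p\sle\GFP\phi_j$.\qed
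\end{proof}

\begin{lemma}\label{lem:edit}
The following operations turn a lower witness for~$f$ into a lower witness for~$f$ with the same claim.
\begin{enumerate}
\item If $m\ge2$ and $c_{j-1}=c_j$, delete position~$j$ and give position $j-1$ the level $\max(\ell_{j-1},\ell_j)$.
\item Between positions $j-1$ and~$j$, insert a position of level~$0$ that carries any element $u$ with $c_{j-1}\sle u\sle c_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, let $q\ge 1$ be a remaining position. The positions $j-1$ and~$j$ are either both less than~$q$ or both at least~$q$, and they carry the same element. The merged position has level at least~$i$ iff one of the two did. So $\ba_q$ is unchanged. In the second case, $\alpha$ never selects a position of level~$0$. So the old positions keep their arguments, and the new one has the argument~$\ba_j$, for which $u\sle c_j\sle f(\ba_j)$.\qed
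\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
Every monotone $f\colon L^d\to L$ has a lower witness and an upper witness of length~$h$ with claim $\val(f)$.
\end{lemma}
\begin{proof}
It suffices to find a lower witness of any length with claim $v=\val(f)$. Indeed, a sequence of length $m>h$ contains a repetition, so Lemma~\ref{lem:edit} lets us adjust the length to~$h$.

We use induction on~$d$, starting at $d=0$, where $f$ is the constant~$v$ and we take the shape $(0,0)$ and the sequence $(\bot,v)$. For $d\ge1$, put $\phi=f^{(d-1)}$. For every $u\in L$, the inductive hypothesis gives a lower witness $W_u$ for $f(-,u)\colon L^{d-1}\to L$, with levels in $[d-1]$ and claim~$\phi(u)$.

If $\eta_d=\GFP$, take $W_v$ and raise its first and last level to~$d$. The claim is $\phi(v)=v$. The first $d-1$ entries of each argument are unchanged, and the last entry is $c_m=v$. So this is a witness for~$f$.

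If $\eta_d=\LFP$, put $u_t=\phi^t(\bot)$. For $1\le t\le h$, obtain the \emph{$t$-th piece} from $W_{u_{t-1}}$ by joining each of its elements with~$u_{t-1}$ and raising its first and last level to~$d$. This piece runs from $u_{t-1}$ to~$u_t$. Concatenate the pieces, identifying the last position of each with the first position of the next. The result is a lower candidate $(\ell,c)$ with claim $u_h=v$.

We verify the witness condition by induction on~$t$. Let $j$ be a position of the $t$-th piece other than its first, and let $u$ and $\ba$ be the element and the argument that $j$ had in $W_{u_{t-1}}$, so that $c_j=u_{t-1}\sqcup u$. We have $\ba_j\sge(\ba,u_{t-1})$ and hence $u\sle f(\ba_j)$. It remains to show $u_{t-1}\sle f(\ba_j)$, which is trivial for $t=1$. For $t>1$, let $p$ be the last position of the previous piece. Then $u_{t-1}=c_p\sle f(\ba_p)\sle f(\ba_j)$ by induction and~\eqref{eq:chain}.\qed
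\end{proof}

\begin{lemma}\label{lem:count}
If $L$ is finite, then there are at most $(4\Delta(d+1))^h$ lower candidates of length~$h$, and the same bound holds for upper candidates.
\end{lemma}
\begin{proof}
A maximal chain leads from $\bot$ to $\top$ in at most $h$ covering steps, so there are at most $\Delta^h$ maximal chains. The elements of a candidate lie on some maximal chain. Such a chain has at most $h+1$ elements, and so contains at most $\binom{2h}{h}\le4^h$ increasing (or decreasing) sequences with $h$ terms. Finally, there are $(d+1)^{h-1}$ shapes.\qed
\end{proof}

\section{Solving Equation Systems by Eliminating Candidates}

We now turn to the main result. The task is to find a query all of whose answers rule out many candidates.

\begin{definition}[Observations, disputes]\upshape
An \emph{observation} is a triple $(\bx,s,y)$, where $(\bx,s)$ is a query and $y\in L_s$. It \emph{refutes}
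\begin{itemize}
\item a lower candidate if $\ba_j\sle\bx$ and $\pi_s(c_j)\not\sle y$ for some $j\ge1$;
\item an upper candidate if $\bx\sle\bb_j$ and $y\not\sle\pi_s(e_j)$ for some $j\ge1$.
\end{itemize}
A \emph{dispute} is a pair of a lower and an upper candidate such that the claim of the former is not below the claim of the latter. An observation refutes a dispute if it refutes at least one of the two candidates.
\end{definition}

\noindent If $y=\pi_s(f(\bx))$, then by monotonicity $(\bx,s,y)$ refutes no witness for~$f$. We will also consider sets~$O$ of observations that are infinite or do not come from any monotone function. Every such set determines monotone functions $\lo_O,\up_O\colon L^d\to L$ by
\begin{align*}
\pi_s(\lo_O(\bz))&=\textstyle\bigsqcup\{y\mid(\bx,s,y)\in O,\ \bx\sle\bz\},\\
\pi_s(\up_O(\bz))&=\textstyle\bigsqcap\{y\mid(\bx,s,y)\in O,\ \bz\sle\bx\}.
\end{align*}
Directly from the definitions, a lower candidate that is refuted by no member of~$O$ is a lower witness for~$\up_O$, and an upper candidate that is refuted by no member of~$O$ is an upper witness for~$\lo_O$.

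\begin{lemma}\label{lem:small}
Every set $O$ of observations has subsets $O_1$, $O_2$ of size at most~$h$ such that $\val(\lo_{O_1})=\val(\lo_O)$ and $\val(\up_{O_2})=\val(\up_O)$.
\end{lemma}
\begin{proof}
By duality, it suffices to construct~$O_1$. Lemma~\ref{lem:complete} gives a lower witness $(\ell,c)$ for $\lo_O$ with claim $\val(\lo_O)$. Start with $O_1=\emptyset$ and $w=\bot\in L$, and go through $j=1,\dots,h$. In step~$j$, as long as there is $(\bx,s,y)\in O$ with $\bx\sle\ba_j$ and $y\not\sle\pi_s(w)$, add this observation to~$O_1$ and join $y$ to the $s$-th component of~$w$. Each addition strictly increases~$w$, so there are at most $h$ additions in total.

At the end of step~$j$, we have $c_j\sle\lo_O(\ba_j)\sle w$. By~\eqref{eq:chain}, all observations added so far satisfy $\bx\sle\ba_j$, so also $w\sle\lo_{O_1}(\ba_j)$. Later additions only increase~$\lo_{O_1}$. Thus $(\ell,c)$ is a witness for $\lo_{O_1}$, and $\val(\lo_O)\sle\val(\lo_{O_1})$ by Lemma~\ref{lem:sound}. The converse inequality holds since $\lo_{O_1}\sle\lo_O$.\qed
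\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Let $D$ be a finite non-empty set of disputes that carry positive weights with sum~$W$. Then there is a query $(\bx,s)$ such that for every $y\in L_s$, the disputes in~$D$ that are refuted by $(\bx,s,y)$ have total weight at least $W/(2h)$.
\end{lemma}
\begin{proof}
Let $O$ be the set of all observations that refute disputes of total weight less than $W/(2h)$. Suppose that the lemma fails. Then for every query $(\bx,s)$, there is $y$ with $(\bx,s,y)\in O$, and hence $\pi_s(\up_O(\bx))\sle y\sle\pi_s(\lo_O(\bx))$. So $\up_O\sle\lo_O$.

Take $O_1$ and $O_2$ as in Lemma~\ref{lem:small}. The at most $2h$ observations in $O_1\cup O_2$ together refute disputes of weight less than~$W$, so some dispute in~$D$ is refuted by none of them. Its lower candidate, with claim~$u$, is a witness for $\up_{O_2}$, and its upper candidate, with claim~$u'$, is a witness for $\lo_{O_1}$. By Lemma~\ref{lem:sound},
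\begin{equation*}
u\sle\val(\up_{O_2})=\val(\up_O)\sle\val(\lo_O)=\val(\lo_{O_1})\sle u',
\end{equation*}
contradicting the definition of a dispute.\qed
\end{proof}

\noindent We call a query as in Lemma~\ref{lem:split} a \emph{splitting query}. For finite~$L$, we arrive at the following procedure.

\paragraph{Elimination algorithm}
\begin{enumerate}
\item Let $A$ and $B$ be the sets of all lower and all upper candidates of length~$h$, respectively.
\item While $A\times B$ contains a dispute: give weight~$1$ to each dispute in $A\times B$, ask a splitting query $(\bx,s)$, obtain the answer~$y$, and remove from $A$ and~$B$ all candidates refuted by $(\bx,s,y)$.
\item Return the join of the claims of the candidates in~$A$.
\end{enumerate}

\begin{theorem}\label{thm:main}
If $L$ is finite, then the elimination algorithm computes $\val(f)$ with at most
\begin{equation*}
4h^2\ln(4\Delta(d+1))+1
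\end{equation*}
queries. In particular, $\bigO(h^2\log(nd))$ queries suffice if $L$ has a basis of size~$n$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:count}, there are initially at most $(4\Delta(d+1))^{2h}$ disputes. Each query removes at least a $1/(2h)$ fraction of them. If a dispute is left after $t$ queries, then $1\le(4\Delta(d+1))^{2h}\exp(-t/(2h))$, that is, $t\le4h^2\ln(4\Delta(d+1))$. This proves the bound.

By Lemma~\ref{lem:complete}, both $A$ and $B$ initially contain a witness for~$f$ with claim $\val(f)$, and witnesses are never removed. On termination, no member of~$A$ forms a dispute with this upper witness. So all claims in~$A$ are below $\val(f)$, and one of them equals $\val(f)$.\qed
\end{proof}

\begin{corollary}\label{cor:systems}
A system of $k+1$ equations over a lattice of height~$h$ with a basis of size~$n$ can be solved with at most
\begin{equation*}
4h^2(k+1)^2\ln(4n(k+1)(k+2))+1
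\end{equation*}
evaluations of single equations, whatever its alternation depth.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the nested fixpoint from Lemma~\ref{lem:systems}. The product lattice has height $h(k+1)$, and $\Delta\le n(k+1)$.\qed
\end{proof}

\begin{remark}
The \emph{canonical} systems of~\cite{HS21}, in which all equations but the first have the form $X_i=_{\theta_i}X_{i-1}$, just describe $\val(f_0)$. Theorem~\ref{thm:main} applies to them directly and gives $\bigO(h^2\log(nk))$ evaluations of~$f_0$.

The elimination algorithm needs to store only its observations. It can then find a splitting query by enumerating queries, answers and pairs of candidates. If lattice elements are represented by sets of basis elements and the lattice operations take polynomial time, this requires polynomial space and exponential time.
\end{remark}

\section{A Weighted Progress Measure Algorithm}

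When $L$ is very wide or infinite, there are too many candidates to eliminate. The number of \emph{shapes}, however, depends only on $h$ and~$d$. We therefore keep one optimistic lower candidate and one optimistic upper candidate per shape, and weaken them when they are refuted, much as a lifting algorithm updates a progress measure.

\paragraph{Weighted algorithm}
\begin{enumerate}
\item For each shape $\ell$ of length~$h$, put $c^\ell=(\bot,\top,\dots,\top)$ and $e^\ell=(\top,\bot,\dots,\bot)$, and set two counters $p_\ell$ and $q_\ell$ to~$0$.
\item Let $D$ be the set of disputes of the form $((\ell,c^\ell),(\ell',e^{\ell'}))$, with weights $2^{-p_\ell-q_{\ell'}}$. If $D=\emptyset$, return $\bigsqcup_\ell c^\ell_h$.
\item Ask a splitting query $(\bx,s)$ for~$D$, and obtain the answer~$y$. For each shape~$\ell$, do the following, using the arguments $\ba_j$ and $\bb_j$ as they were before this step.
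\begin{itemize}
\item If $(\bx,s,y)$ refutes $(\ell,c^\ell)$, increment $p_\ell$, and for all $j\ge1$ with $\ba_j\sle\bx$, replace the $s$-th component of $c^\ell_j$ with its meet with~$y$.
\item If $(\bx,s,y)$ refutes $(\ell,e^\ell)$, increment $q_\ell$, and for all $j\ge1$ with $\bx\sle\bb_j$, replace the $s$-th component of $e^\ell_j$ with its join with~$y$.
\end{itemize}
Go to step~2.
\end{enumerate}

\begin{lemma}\label{lem:inv}
Throughout the run, the following hold for every shape~$\ell$.
\begin{enumerate}
\item $(\ell,c^\ell)$ is a lower candidate, and $(\ell,e^\ell)$ is an upper candidate.
\item If $(\ell,c)$ is a lower witness for~$f$, then $c\sle c^\ell$. If $(\ell,e)$ is an upper witness for~$f$, then $e^\ell\sle e$.
\item $p_\ell\le h^2$ and $q_\ell\le h^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
All items hold initially, and by duality we need only consider an update of~$c^\ell$. By~\eqref{eq:chain}, the updated positions form an initial segment of $1,\dots,h$, so the sequence remains increasing. For the second item, let $\ba'_j$ be the arguments of $(\ell,c)$. Before the update we have $c\sle c^\ell$, and hence $\ba'_j\sle\ba_j\sle\bx$ at every updated position~$j$. Thus $\pi_s(c_j)\sle\pi_s(f(\ba'_j))\sle\pi_s(f(\bx))=y$, so $c_j\sle c_j^\ell$ is preserved. Finally, each increment of~$p_\ell$ strictly decreases one of $c^\ell_1,\dots,c^\ell_h$, and each of these can decrease at most $h$ times.\qed
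\end{proof}

\begin{theorem}\label{thm:height}
On every lattice of height~$h$, the weighted algorithm computes $\val(f)$ with at most
\begin{equation*}
6h^3+8h^2\ln(d+1)+1
\end{equation*}
queries.
\end{theorem}
\begin{proof}
Lower claims only decrease and upper claims only increase. So a pair of shapes that does not yield a dispute will not yield one later. Let $W$ be the total weight of~$D$; initially, $W\le(d+1)^{2h}$. Each query refutes disputes of weight at least $W/(2h)$, and each of these loses at least half of its weight. Hence each query multiplies $W$ by at most $1-1/(4h)$. By Lemma~\ref{lem:inv}, every dispute has weight at least $2^{-2h^2}$. If a dispute is left after $t$ queries, then
\begin{equation*}
2^{-2h^2}\le(d+1)^{2h}\exp(-t/(4h)),
\end{equation*}
so $t\le8h^3\ln2+8h^2\ln(d+1)$. Since $8\ln2<6$, the bound follows.

By Lemmas~\ref{lem:complete} and~\ref{lem:inv}, there are shapes $\ell^*$ and $\ell^{**}$ such that $\val(f)\sle c_h^{\ell^*}$ and $e_h^{\ell^{**}}\sle\val(f)$ hold throughout. On termination, $c_h^\ell\sle e_h^{\ell^{**}}$ for all~$\ell$. So the returned element is $\val(f)$.\qed
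\end{proof}

\noindent By Lemma~\ref{lem:systems}, a system of $k+1$ equations over any lattice of height~$h$ can thus be solved with $\bigO(h^3(k+1)^3)$ evaluations of single equations.

\begin{remark}
Splitting queries can be found by a finite search even if $L$ is infinite, so the algorithm is effective whenever joins, meets and the order are computable. Let $K_s\subseteq L_s$ be the finite set of all joins (including the empty one) of elements of the form $\pi_s(c_j^\ell)$, and put $K=K_1\times\dots\times K_r$. Write $y^\circ$ for the greatest element of~$K_s$ below $y\in L_s$, and extend this notation componentwise to~$L^d$. An element $\pi_s(c_j^\ell)$ is below~$y$ iff it is below~$y^\circ$. It follows that $(\bx^\circ,s,y)$ refutes every current candidate that $(\bx,s,y)$ refutes, and that $(\bx,s,y)$ refutes every current candidate that $(\bx,s,y^\circ)$ refutes. Hence some splitting query has $\bx\in K^d$, and to recognize it, it suffices to test the answers $y\in K_s$.
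\end{remark}

\begin{example}
We list some consequences of Theorems~\ref{thm:main} and~\ref{thm:height}.
\begin{enumerate}
\item \emph{Coalgebraic $\mu$-calculi.} Model checking a formula~$\chi$ on a coalgebra with state set~$C$ amounts to a nested fixpoint with $d\in\bigO(|\chi|)$ over the powerset of a set of at most $N=|\chi|\cdot|C|$ elements. Each bit of the function involved requires at most one check whether a state satisfies a modality applied to a given set~\cite{HS19,HS21}. So $\bigO(N^2\log N)$ such one-step checks suffice, for instance in the graded and the probabilistic $\mu$-calculus.
\item \emph{Energy $\mu$-calculi.} The lattices $[b]^V$ that arise here~\cite{HS21} have $h=b|V|$ and $\Delta=|V|$. So $\bigO(b^2|V|^2\log(|V|d))$ evaluations at single nodes suffice.
\item \emph{Equivalence relations.} The lattice of equivalence relations on $m$ points has height $m-1$, and its smallest basis has size $\binom m2$. We need $\bigO(m^2\log(md))$ evaluations.
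\item \emph{Subspaces.} Over any field~$\mathbb F$, the linear subspaces of $\mathbb F^m$ form a lattice of height~$m$. The affine subspaces together with~$\emptyset$, which are used in program analysis~\cite{Karr76}, form a lattice of height $m+1$. In both cases, $\bigO(m^3+m^2\log d)$ evaluations suffice, although every basis has at least $2^m-1$ elements, and is infinite for $\mathbb F=\mathbb Q$ and $m\ge2$.
\end{enumerate}
\end{example}

\section{Lower Bounds}

Parys~\cite{Parys13} has shown that for the powerset lattice of an $n$-element set, with $r=1$ and with one least and one greatest fixpoint operator, every algorithm needs $\Omega(n^2/\log n)$ queries. Dummy variables extend this to every sequence of operators that contains both kinds. On powerset lattices, Theorem~\ref{thm:main} is therefore optimal up to a factor $\bigO(\log n\cdot\log(nd))$. We add two elementary bounds. The first shows that for Boolean equation systems, Corollary~\ref{cor:systems} is optimal up to a single logarithm.

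\begin{proposition}
Let $r$ be a multiple of~$8$. Solving systems of $r$ least fixpoint equations over $\{0,1\}$ requires at least $r^2/256$ evaluations of single equations.
\end{proposition}
\begin{proof}
The solution of such a system is the least fixpoint of a monotone map on $\Pow(\{1,\dots,r\})$. For a sequence $\sigma=(s_1,\dots,s_t)$ of $t\le r/4$ distinct indices, let $s\in f_\sigma(x)$ iff $|x|>r/2$, or $s=s_j$ for some~$j$ with $\{s_1,\dots,s_{j-1}\}\subseteq x$. Then $\LFP f_\sigma$ is the set $Y=\{s_1,\dots,s_t\}$.

An adversary answers according to $f_\sigma$, starting with the empty sequence. Call a past query $(x,s)$ \emph{active} if $Y\subseteq x$ and $|x|\le r/2$. Call an index $s\notin Y$ \emph{free} if no active query has second component~$s$. Appending a free index to~$\sigma$ changes the least fixpoint but none of the past answers.

Whenever $t<r/4$ and the number of active queries reaches $r/8$, the adversary appends a free index, chosen as follows. At least $5r/8$ indices are free, so the set~$x$ of each active query omits at least $r/8$ free indices. By averaging, some free index is omitted by at least $r/64$ active queries. Appending it makes these queries inactive for good.

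As long as $t<r/4$, a free index exists, so the algorithm cannot stop. When $t=r/4$, at least $(r/4)(r/64)$ queries have been made inactive.\qed
\end{proof}

\noindent The second bound shows that for fixed even height, the worst-case number of queries grows as $\Theta(\log d)$.

\begin{proposition}\label{prop:depth}
Let $h$ be even, let $L=[h]$ with the usual order and $r=1$, and let $\eta_i=\LFP$ for odd~$i$ and $\eta_i=\GFP$ for even~$i$. Computing $\val(f)$ requires at least $\frac h2\log_3\lceil d/2\rceil$ queries.
\end{proposition}
\begin{proof}
Consider the $\lceil d/2\rceil^{h/2}$ shapes $\sigma$ of length~$h$ that have level~$d$ at all even positions and odd levels at all odd positions. Let $\ba_j^\sigma$ be the arguments of the lower candidate with shape~$\sigma$ and sequence $c_j=j$. Put $f_\sigma(\bx)=\max(\{0\}\cup\{j\mid\ba_j^\sigma\sle\bx\})$. By~\eqref{eq:chain}, $f_\sigma(\bx)\ge j$ iff $\ba_j^\sigma\sle\bx$, for $j\ge 1$. The candidate is a witness for~$f_\sigma$, so $\val(f_\sigma)=h$.

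We claim that $\val(f_\sigma\sqcap f_\tau)<h$ for distinct such shapes $\sigma$, $\tau$. Otherwise, by Lemmas~\ref{lem:complete} and~\ref{lem:edit}, $f_\sigma\sqcap f_\tau$ has a lower witness $(\ell,c)$ with $c_j=j$ for all $j\in[h]$. Its arguments satisfy $\ba_j\sge\ba_j^\sigma$ and $\ba_j\sge\ba_j^\tau$. Without loss of generality, $\sigma_p<\tau_p$ at some odd position~$p$. For the even number $i=\sigma_p+1$, we have $\alpha_\ell(p,i)\ge\alpha_\sigma(p,i)=p+1$, so $\ell_p\le\sigma_p$. For the odd number $i=\tau_p$, we have $\alpha_\ell(p+1,i)\ge\alpha_\tau(p+1,i)=p$, so $\ell_p\ge\tau_p$. This is a contradiction.

If an algorithm receives the same answers on $f_\sigma$ and~$f_\tau$, then it also receives these answers on $f_\sigma\sqcap f_\tau$. By the claim, a correct algorithm therefore receives different sequences of answers on different~$f_\sigma$. Now all entries of $\ba^\sigma_{2q+1}$ and $\ba^\sigma_{2q+2}$ lie between $2q$ and $2q+2$. So if the least entry of~$\bx$ is $2q$ or $2q+1$, then $f_\sigma(\bx)\in\{2q,2q+1,2q+2\}$ for all~$\sigma$. Thus $t$ queries distinguish at most $3^t$ of the functions~$f_\sigma$.\qed
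\end{proof}

\section{Polynomial Run Time via Contraction Maps}\label{sec:time}

It remains to justify the bounds attributed in the introduction to algorithms for contraction maps. The reduction follows the classical route from parity games through mean-payoff games to discounted games~\cite{Jurdzinski98,ZP96}, and the substance lies in two cited results. Let $G\colon[0,1]^n\to[0,1]^n$ be given by an oracle and satisfy $\|G(z)-G(z')\|_\infty\le\lambda\|z-z'\|_\infty$, where $\lambda<1$. Then a point~$z$ with $\|G(z)-z\|_\infty\le\varepsilon$ can be found
\begin{itemize}
\item[(a)] with $\bigO(n\log(1/\varepsilon))$ evaluations of~$G$~\cite[Theorem~1]{CLY25};
\item[(b)] in time polynomial in~$n$ and the bit lengths of $\varepsilon$, $\lambda$ and the answers of the oracle (OpenAI~\cite{OpenAI26}, in the form given by Fearnley~\cite[Theorem~4.1]{Fearnley26}).
\end{itemize}

\begin{proposition}
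Let $L$ have a basis $B_L$ of size~$n$. Then \textup{(a)} yields an algorithm that computes $\val(f)$ with $\bigO(n^2d\log^2(nd))$ evaluations of~$f$. Moreover, \textup{(b)} yields an algorithm that runs in time polynomial in $n$, $d$ and the time needed for an evaluation of~$f$, a join or a comparison.
\end{proposition}
\begin{proof}
Put $R=h+2$, $M=R^{d+1}$ and $\lambda=M/(M+1)$. Put $w_i=R^i-1$ if $\eta_i=\GFP$, and $w_i=1-R^i$ otherwise. For $z\in[-M,M]^{B_L}$, $t\in\mathbb R$ and $u\in B_L$, define $z[t]=\bigsqcup\{u'\in B_L\mid z_{u'}\ge t\}$ and
\begin{equation*}
F(z)_u=\sup\{t\in\mathbb R\mid u\sle f(z[t-w_1],\dots,z[t-w_d])\}\in[-\infty,\infty].
\end{equation*}
Let $G(z)_u$ be $\lambda F(z)_u$, truncated to $[-M,M]$. If $z\le z'+\delta$ for a real $\delta\ge0$, then $z[t]\sle z'[t-\delta]$ for all~$t$, so $F(z)\le F(z')+\delta$. Hence $G$ is a monotone $\lambda$-contraction. Let $z^*$ be its fixpoint. Iterating~$G$ shows that $z\le G(z)$ implies $z\le z^*$, and dually. We claim that $z_u^*\ge1$ if $u\sle\val(f)$, and $z^*_u\le-1$ otherwise.

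Given a shape~$\ell$ of length~$h$, put $t_h=1$ and $t_j=t_{j+1}+R^{\ell_j}$ for $1\le j<h$. Then $1\le t_j\le M$, and so $\lambda(t_j+1)\ge t_j$. If $1\le p<j$ and $\ell_p\ge i$, then $t_p\ge t_j+R^i$. If $p\ge j$ and $\ell_q<i$ for all $j\le q<p$, then $t_p\ge t_j-hR^{i-1}\ge t_j-R^i+2$. For $p\ge1$, we thus have
\begin{equation}\label{eq:gaps}
t_p\ge t_j+1-w_i\ \text{ if }p=\alpha_\ell(j,i),\qquad t_p\ge t_j+1+w_i\ \text{ if }p=\beta_\ell(j,i).
\end{equation}

Take a lower witness $(\ell,c)$ as in Lemma~\ref{lem:complete}. Let $z_u$ be the largest $t_j$ with $j\ge1$ and $u\sle c_j$, or $-M$ if there is none. Then $c_p\sle z[t]$ for $t\le t_p$. If $z_u=t_j$, then $u\sle c_j\sle f(\ba_j)$, and \eqref{eq:gaps} shows that the $i$-th entry of~$\ba_j$ is below $z[t_j+1-w_i]$. So $F(z)_u\ge t_j+1$ and $G(z)_u\ge t_j$. Hence $z\le G(z)$, which proves the first half of the claim.

Now take an upper witness $(\ell,e)$ as in Lemma~\ref{lem:complete}. Let $z_u$ be the least $-t_j$ with $j\ge1$ and $u\not\sle e_j$, or $M$ if there is none. Then $z[t]\sle e_p$ for $t>-t_p$. If $z_u=-t_j$ and $t>-t_j-1$, then \eqref{eq:gaps} shows that $z[t-w_i]$ is below the $i$-th entry of~$\bb_j$. As $f(\bb_j)\sle e_j$ and $u\not\sle e_j$, we get $F(z)_u\le-t_j-1$ and $G(z)_u\le-t_j$. Hence $G(z)\le z$, which proves the second half.

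Any $z$ with $\|G(z)-z\|_\infty\le(1-\lambda)/2$ is within $1/2$ of~$z^*$, so that $\val(f)=z[0]$. After rescaling to the unit cube, this asks for a precision with $\log(1/\varepsilon)\in\bigO(d\log(h+2))$. Finally, $F(z)_u$ is infinite or one of the at most $nd$ numbers $z_{u'}+w_i$, and is found by binary search. So one evaluation of~$G$ takes $\bigO(n\log(nd))$ evaluations of~$f$. Both statements follow.\qed
\end{proof}

\section{Conclusion}

We have shown that nested fixpoints can be computed with $\bigO(h^2\log(nd))$ evaluations over finite lattices, and with $\bigO(h^3+h^2\log d)$ evaluations over all lattices of height~$h$. Equation systems inherit these bounds, with $h$ and~$n$ multiplied by the number of equations. For powerset lattices and for Boolean equation systems, the number of evaluations is thereby determined up to logarithmic factors, and the depth of nesting contributes only a logarithm.

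Several questions remain open. We do not know whether the logarithmic gaps can be closed, or whether the cubic term in Theorem~\ref{thm:height} is necessary for some lattice of infinite width. Concerning run time, one would like a single algorithm that takes polynomial time and a nearly quadratic number of evaluations. One may also ask for an algorithm whose total number of lattice operations is polynomial in $h$ and~$d$ alone. Theorem~\ref{thm:height} shows that the number of evaluations is no obstacle to this.

\begin{thebibliography}{99}

\bibitem{AN01}
Arnold, A., Niwi\'nski, D.: Rudiments of $\mu$-Calculus. North-Holland (2001)

\bibitem{ANP21}
Arnold, A., Niwi\'nski, D., Parys, P.: A quasi-polynomial black-box algorithm for fixed point evaluation. In: CSL 2021. LIPIcs, vol.~183, pp. 9:1--9:23 (2021)

\bibitem{BaldanEA19}
Baldan, P., K\"onig, B., Mika-Michalski, C., Padoan, T.: Fixpoint games on continuous lattices. Proc. ACM Program. Lang. \textbf{3}(POPL) (2019)

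\bibitem{CaludeEA17}
Calude, C., Jain, S., Khoussainov, B., Li, W., Stephan, F.: Deciding parity games in quasipolynomial time. In: STOC 2017

\bibitem{CLY25}
Chen, X., Li, Y., Yannakakis, M.: Computing a fixed point of contraction maps in polynomial queries. Journal version, doi:10.1145/3744738; arXiv:2403.19911v2 (2025)

\bibitem{Comin26}
Comin, C.: Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645 (2026)

\bibitem{CzerwinskiEA19}
Czerwi\'nski, W., Daviaud, L., Fijalkow, N., Jurdzi\'nski, M., Lazi\'c, R., Parys, P.: Universal trees grow inside separating automata: quasi-polynomial lower bounds for parity games. In: SODA 2019

\bibitem{Fearnley26}
Fearnley, J.: How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217 (2026)

\bibitem{GolovinEA10}
Golovin, D., Krause, A., Ray, D.: Near-optimal Bayesian active learning with noisy observations. In: NIPS 2010

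\bibitem{HasuoEA16}
Hasuo, I., Shimizu, S., C\^irstea, C.: Lattice-theoretic progress measures and coalgebraic model checking. In: POPL 2016

\bibitem{HS19}
Hausmann, D., Schr\"oder, L.: Game-based local model checking for the coalgebraic $\mu$-calculus. In: CONCUR 2019

\bibitem{HS21}
Hausmann, D., Schr\"oder, L.: Quasipolynomial computation of nested fixpoints. In: TACAS 2021; arXiv:1907.07020

\bibitem{Hegedus95}
Heged\H{u}s, T.: Generalized teaching dimensions and the query complexity of learning. In: COLT 1995

\bibitem{HellersteinEA96}
Hellerstein, L., Pillaipakkamnatt, K., Raghavan, V., Wilkins, D.: How many queries are needed to learn? J. ACM \textbf{43}(5) (1996)

\bibitem{Jurdzinski98}
Jurdzi\'nski, M.: Deciding the winner in parity games is in UP $\cap$ co-UP. Inf. Process. Lett. \textbf{68}(3), 119--124 (1998)

\bibitem{Jurdzinski00}
Jurdzi\'nski, M.: Small progress measures for solving parity games. In: STACS 2000

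\bibitem{JL17}
Jurdzi\'nski, M., Lazi\'c, R.: Succinct progress measures for solving parity games. In: LICS 2017

\bibitem{JMT22}
Jurdzi\'nski, M., Morvan, R., Thejaswini, K.S.: Universal algorithms for parity games and nested fixpoints. LNCS, vol.~13660 (2022); arXiv:2001.04333

\bibitem{Karr76}
Karr, M.: Affine relationships among variables of a program. Acta Inf. \textbf{6} (1976)

\bibitem{LW94}
Littlestone, N., Warmuth, M.: The weighted majority algorithm. Inf. Comput. \textbf{108}(2) (1994)

\bibitem{LongEA94}
Long, D., Browne, A., Clarke, E., Jha, S., Marrero, W.: An improved algorithm for the evaluation of fixpoint expressions. In: CAV 1994

\bibitem{Moshkov83}
Moshkov, M.: Conditional tests (in Russian). Problemy Kibernetiki \textbf{40} (1983)

\bibitem{OpenAI26}
OpenAI: Manuscript on linear programming in strongly polynomial time, Section~6 (2026). Cited after~\cite{Fearnley26}

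\bibitem{Parys13}
Parys, P.: Some results on complexity of $\mu$-calculus evaluation in the black-box model. RAIRO Theor. Inform. Appl. \textbf{47}(1), 97--109 (2013)

\bibitem{Seidl96}
Seidl, H.: Fast and simple nested fixpoints. Inf. Process. Lett. \textbf{59}(6) (1996)

\bibitem{SF26}
Soleymani, A., Farina, G.: A quasipolynomial algorithm for $\ell_\infty$ contractions. arXiv:2610.30122 (2026)

\bibitem{ZP96}
Zwick, U., Paterson, M.: The complexity of mean payoff games on graphs. Theor. Comput. Sci. \textbf{158} (1996)

\end{thebibliography}

\end{document}
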